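\documentclass[11pt,twoside]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[Ideal clique clutters of perfect graphs]
{Ideal clique clutters of perfect graphs and the max-flow min-cut
property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a perfect graph, let $\mathcal{C}$ be the clutter of its
maximal cliques, and let $I$ be the edge ideal of $\mathcal{C}$.
Mart\'\i nez-Bernal, O'Shea and Villarreal conjectured that if
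$\mathcal{C}$ is ideal, then it has the max-flow min-cut property,
that is, the ordinary and symbolic powers of $I$ agree. We disprove
this with a planar graph on ten vertices. We also determine the sets
of clique sizes for which the conjecture is true: they are exactly
the sets with at most one element greater than $2$. In particular it
is true for graphs with clique number at most $3$. Then we show that
the failure can be arbitrarily large. For each $k$ there is a perfect
graph with an ideal clique clutter such that
$I^{(2^k)}\not\subset I^2$, and there is a connected one whose
covering number exceeds its packing number by $2^k-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite set. By a {\it clutter\/} $\mathcal{C}$ on $V$ we
mean a nonempty collection of pairwise incomparable nonempty subsets
of $V$, its {\it edges\/}. A {\it cover\/} of $\mathcal{C}$ is a
subset of $V$ that meets every edge. The clutters in this paper come
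from graphs: the {\it clique clutter\/} $\cl(G)$ of a graph $G$ has
the maximal cliques of $G$ as its edges. The graph $G$ is
{\it perfect\/} if the chromatic number and the clique number agree
on each of its induced subgraphs. Our general references for clutters
and perfect graphs are \cite{cornu-book,Schr}.

We write $\chi_A$ for the characteristic vector of $A\subset V$, and
we set $w(A)=\sum_{v\in A}w(v)$ for $w\in\mathbb{R}^V$. Given
$w\in\mathbb{N}^V$, let $\tau_w(\mathcal{C})$ be the least value of
$w(B)$ over all covers $B$. A {\it fractional $w$-packing\/} is a
family of real numbers $y_K\geq 0$, indexed by the edges $K$ of
$\mathcal{C}$, with $\sum_K y_K\chi_K\leq w$. Its {\it value\/} is
$\sum_K y_K$. Let $\nu_w^*(\mathcal{C})$ be the largest value of a
fractional $w$-packing, and let $\nu_w(\mathcal{C})$ be the largest
value of one with integer entries. Then
$$
\nu_w(\mathcal{C})\leq\nu^*_w(\mathcal{C})\leq\tau_w(\mathcal{C}).
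$$
When all entries of $w$ are $1$ we drop the subscript and speak of the
{\it packing number\/} $\nu$ and the {\it covering number\/} $\tau$.
The equality $\nu=\tau$ is the {\it K\"onig property\/}. The clutter
is {\it ideal\/} if the polyhedron
$$
\{x\in\mathbb{R}^V\,\vert\, x\geq 0,\ x(K)\geq 1\mbox{ for every edge }K\}
$$
has only integral vertices. By linear programming duality this means
that $\nu_w^*=\tau_w$ for all $w\in\mathbb{N}^V$, and we use it in
this form. If $\nu_w=\tau_w$ for all $w\in\mathbb{N}^V$, then
$\mathcal{C}$ has the {\it max-flow min-cut property\/}.

These notions have a well known algebraic meaning \cite{GVV,HHTZ}.
Regard $V$ as the set of variables of a polynomial ring over a field,
and write $x^w$ for the monomial with exponent vector $w$. The
{\it edge ideal\/} $I=I(\mathcal{C})$ is generated by the monomials
$x^{\chi_K}$, with $K$ an edge. Its {\it symbolic power\/} $I^{(k)}$
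is the intersection of the ideals $(B)^k$, with $B$ a minimal cover.
Hence
\begin{equation}\label{dictionary}
x^w\in I^k\iff\nu_w(\mathcal{C})\geq k,\qquad
x^w\in I^{(k)}\iff\tau_w(\mathcal{C})\geq k,
\end{equation}
so the max-flow min-cut property says that $I^k=I^{(k)}$ for all $k$.

An ideal clutter need not have the max-flow min-cut property. The
standard example is the clutter $Q_6$, with six vertices and four
edges \cite{seymour}, which is not a clique clutter. Our subject is
the following conjecture, which Mart\'\i nez-Bernal, O'Shea and
Villarreal proposed in connection with the packing problem of Conforti
and Cornu\'ejols.

\begin{conjecture}[\cite{MOV}]\label{conj}
If $G$ is a perfect graph and $\cl(G)$ is ideal, then $\cl(G)$ has the
max-flow min-cut property.
\end{conjecture}

The conjecture is proved in \cite{MOV} for Meyniel graphs, and for
perfect graphs whose maximal cliques all have the same size. For
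comparability graphs the max-flow min-cut property holds with no
further hypothesis \cite{DV}. We show that the conjecture is false,
and we find exactly how far the hypothesis on the sizes of the cliques
can be relaxed.

\medskip

\noindent {\bf Theorem~\ref{main}.} {\it Let $\Sigma$ be a set of
positive integers. Let $\mathcal{P}(\Sigma)$ be the class of ideal
clique clutters of perfect graphs whose maximal cliques have their
sizes in $\Sigma$. The following are equivalent:
\begin{itemize}
\item[(a)] Every clutter in $\mathcal{P}(\Sigma)$ has the max-flow
min-cut property.
\item[(b)] $I(\mathcal{C})^k=I(\mathcal{C})^{(k)}$ for all
$\mathcal{C}\in\mathcal{P}(\Sigma)$ and all $k\geq 1$.
\item[(c)] Every clutter in $\mathcal{P}(\Sigma)$ has the K\"onig
property.
\item[(d)] At most one element of $\Sigma$ is greater than $2$.
\end{itemize}}

\medskip

Section~\ref{positive} contains the positive results. We prove
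Conjecture~\ref{conj} whenever there are positive weights on the
vertices for which all maximal cliques with at least three vertices
are cliques of maximum weight (Theorem~\ref{weighted}). This extends
the uniform case of \cite{MOV} and includes all perfect graphs with
clique number at most $3$ (Corollary~\ref{one-size}). We also show
that an ideal clique clutter of a perfect graph with $\tau\geq 2$
always has two disjoint edges (Proposition~\ref{two}).

In Section~\ref{capped} we attach simplicial vertices to some of the
maximal cliques of the graph of a cross-polytope, and we give a
condition under which the resulting clique clutter is ideal
(Proposition~\ref{capped-ideal}). The octahedron with four such
vertices is a counterexample to Conjecture~\ref{conj}
(Theorem~\ref{counterexample}).

Section~\ref{operations} treats two operations that preserve the
hypotheses of the conjecture. With them we build perfect graphs with
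ideal clique clutters such that $I^{(2^k)}\not\subset I^2$, and
connected ones with $\tau-\nu=2^k-1$ (Theorem~\ref{unbounded}). The
proof of Theorem~\ref{main} is completed there.

\section{Perfect graphs whose large cliques have the same weight}
\label{positive}

In what follows a clique is a possibly empty set of pairwise adjacent
vertices, and a {\it stable set\/} is a set of pairwise nonadjacent
vertices.

\begin{definition}
Let $G$ be a graph and let $G_v$, $v\in V(G)$, be nonempty graphs on
disjoint vertex sets. The graph obtained by {\it substituting\/} $G_v$
for $v$ is the union of the $G_v$ together with all edges between
$G_u$ and $G_v$, for each edge $\{u,v\}$ of $G$. If $G_v$ is not
specified, it is the single vertex $v$.
\end{definition}

We need two classical facts on perfect graphs.

\begin{theorem}[\cite{lovasz}, {\cite[Chapter~65]{Schr}}]\label{pgt}
Let $G$ be a perfect graph with vertex set $V$.
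\begin{itemize}
\item[(a)] Substituting perfect graphs for the vertices of $G$ gives
a perfect graph.
\item[(b)] Let $w\in\mathbb{N}^V$ and $k\in\mathbb{N}$. If
$w(S)\leq k$ for every stable set $S$, then there are cliques
$L_1,\ldots,L_k$ with $w=\chi_{L_1}+\cdots+\chi_{L_k}$.
\end{itemize}
\end{theorem}

Part (b) is the perfect graph theorem, applied to the graph in which
each vertex $v$ is replaced by $w(v)$ nonadjacent copies. The cliques
$L_i$ need not be maximal, and this is the difficulty in
Conjecture~\ref{conj}.

\begin{definition}
Let $\mathcal{C}$ be a clutter on $V$ and let $k\geq 1$. A vector
$w\in\mathbb{N}^V$ is {\it $k$-minimal\/} if it is minimal, in the
componentwise order, subject to $\tau_w(\mathcal{C})\geq k$. For such
a $w$, a cover $B$ is {\it tight\/} if $w(B)=k$.
\end{definition}

The next lemma is a standard use of complementary slackness; compare
\cite{CGM}.

\begin{lemma}\label{slackness}
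Let $\mathcal{C}$ be an ideal clutter and let $w$ be $k$-minimal.
Then there are real numbers $y_K\geq 0$, indexed by the edges of
$\mathcal{C}$, such that
$$
\sum_Ky_K=k,\qquad \sum_Ky_K\chi_K=w,
$$
and $|K\cap B|=1$ whenever $y_K>0$ and $B$ is a tight cover. If
$\mathcal{C}=\cl(G)$ with $G$ perfect, then $w$ is also the sum of
the characteristic vectors of $k$ cliques of $G$.
\end{lemma}

\begin{proof}
As $\mathcal{C}$ is ideal, it has a fractional $w$-packing $y$ of
value $k$. Set $w'=\sum_Ky_K\chi_K$, so that $0\leq w'\leq w$. For a
tight cover $B$ one has
$$
k=w(B)\geq w'(B)=\sum_Ky_K|K\cap B|\geq\sum_Ky_K=k.
$$
Thus $w'$ and $w$ agree on $B$, and $|K\cap B|=1$ whenever $y_K>0$.
If $w(v)>0$, then lowering $w(v)$ by one makes the weight of some
cover less than $k$. That cover is tight and contains $v$. Hence
$w'=w$.

If $\mathcal{C}=\cl(G)$ and $S$ is a stable set of $G$, then
$w(S)=\sum_Ky_K|K\cap S|\leq k$. So the last assertion follows from
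Theorem~\ref{pgt}(b).
\end{proof}

\begin{theorem}\label{weighted}
Let $G$ be a perfect graph on $V$ such that $\cl(G)$ is ideal. Assume
that there is $c\in\mathbb{R}^V$ with positive entries such that
$c(K)\leq 1$ for every maximal clique $K$, with equality if
$|K|\geq 3$. Then $\cl(G)$ has the max-flow min-cut property.
\end{theorem}

\begin{proof}
We show by induction on $k$ that $\tau_w\geq k$ implies
$\nu_w\geq k$. This is clear for $k=0$. Let $k\geq 1$. Since $\nu_w$
is monotone in $w$, we may assume that $w$ is $k$-minimal. Take $y$ as
in Lemma~\ref{slackness}.

Case (I): There is a maximal clique $K$ with $y_K>0$ and $|K|\leq 2$.
The entries of $w$ on $K$ are positive integers, so $w'=w-\chi_K$ is
in $\mathbb{N}^V$. Let $B$ be a cover. If $B$ is tight, then
$|K\cap B|=1$ and $w'(B)=k-1$. If not, then
$w'(B)\geq (k+1)-2=k-1$. Thus $\tau_{w'}\geq k-1$, and
$\nu_{w'}\geq k-1$ by induction. Adding $K$ to an optimal integral
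$w'$-packing gives $\nu_w\geq k$.

Case (II): Every $K$ with $y_K>0$ has at least three vertices. By
Lemma~\ref{slackness} there are cliques $L_1,\ldots,L_k$ with
$w=\chi_{L_1}+\cdots+\chi_{L_k}$. Taking the inner product with $c$
we get
$$
c(L_1)+\cdots+c(L_k)=\sum_Ky_K\,c(K)=k.
$$
Every clique has $c$-weight at most $1$, so $c(L_i)=1$ for all $i$.
The entries of $c$ are positive, hence no clique properly contains
$L_i$. Thus all the $L_i$ are edges of $\cl(G)$ and $\nu_w\geq k$.
\end{proof}

\begin{corollary}\label{one-size}
Let $G$ be a perfect graph such that $\cl(G)$ is ideal. If all maximal
cliques with at least three vertices have the same size, then $\cl(G)$
has the max-flow min-cut property. In particular
Conjecture~\ref{conj} holds for graphs with clique number at most $3$.
\end{corollary}

\begin{proof}
Let $d$ be the common size, with $d=3$ if there are no such cliques.
Apply Theorem~\ref{weighted} with $c(v)=1/d$ for all $v$.
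\end{proof}

A small part of the conjecture holds with no condition on the cliques.

\begin{proposition}\label{two}
If $G$ is perfect, $\cl(G)$ is ideal and $\tau(\cl(G))\geq 2$, then
$G$ has two disjoint maximal cliques.
\end{proposition}

\begin{proof}
There is $U\subset V(G)$ such that $w=\chi_U$ is $2$-minimal. Take $y$
as in Lemma~\ref{slackness}. By that lemma $U$ is the disjoint union
of two cliques $L_1,L_2$. Choose maximal cliques $M_i\supset L_i$, and
assume that $v\in M_1\cap M_2$. Then $v$ is adjacent to every vertex
of $U\setminus\{v\}$, so $v$ lies in every maximal clique of $G$ that
is contained in $U$. In particular $v\in K$ whenever $y_K>0$. This
gives $w(v)=\sum_Ky_K=2$, a contradiction.
\end{proof}

\section{Capped cross-polytopes}\label{capped}

Let $O_n$ be the graph with vertices $x_{i,j}$, where $1\leq i\leq n$
and $j\in\{0,1\}$, in which two vertices are adjacent if and only if
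their first indices differ. Its maximal cliques are the sets
$$
T_a=\{x_{1,a_1},\ldots,x_{n,a_n}\},\qquad a\in\{0,1\}^n.
$$

\begin{definition}
For $F\subset\{0,1\}^n$, the graph $O_n(F)$ is obtained from $O_n$ by
adding, for each $a\in F$, a new vertex $p_a$ whose set of neighbors
is $T_a$. We call $p_a$ a {\it cap\/}.
\end{definition}

The maximal cliques of $O_n(F)$ are again indexed by $\{0,1\}^n$. They
are
$$
K_a=T_a\ \mbox{ for }a\notin F,\qquad
K_a=T_a\cup\{p_a\}\ \mbox{ for }a\in F.
$$

\begin{lemma}\label{capped-perfect}
The graph $O_n(F)$ is perfect for every $F\subset\{0,1\}^n$.
\end{lemma}

\begin{proof}
Let $H$ be an induced subgraph with clique number $\omega$. Give each
vertex $x_{i,j}$ of $H$ the color $i$. Vertices of different colors
are adjacent, so at most $\omega$ colors are used. The neighbors in
$H$ of a cap of $H$ form a clique together with that cap, so there are
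at most $\omega-1$ of them. Hence the coloring extends to the caps
with $\omega$ colors in all.
\end{proof}

The clutter with edges $T_a$, $a\notin F$, is a cuboid in the sense of
\cite{ACGL,ACP}. It is known to be ideal if no two points of $F$ are
adjacent in the cube; see \cite{ACGL,ACP}, and see \cite{CL} for the
polytope $\Pi$ used below. We need the clutter to remain ideal when
the capped cliques are added.

\begin{proposition}\label{capped-ideal}
If any two distinct points of $F$ differ in at least two coordinates,
then $\cl(O_n(F))$ is ideal.
\end{proposition}

\begin{proof}
For $a\in\{0,1\}^n$ and $z\in[0,1]^n$ set
$\delta_a(z)=\sum_i|z_i-a_i|$. This is an affine function of $z$ on
the cube. Let $a^i$ be the point obtained from $a$ by changing its
$i$th coordinate. One has
\begin{equation}\label{corner}
z=(1-\delta_a(z))\,a+\sum_{i=1}^n|z_i-a_i|\,a^i,
\end{equation}
and this is a convex combination if $\delta_a(z)\leq 1$. By
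hypothesis $a^i\notin F$ whenever $a\in F$.

Consider the polytope
$$
\Pi=\{z\in[0,1]^n\,\vert\,\delta_a(z)\geq 1\mbox{ for all }a\in F\}.
$$
Its integral points are the points of $\{0,1\}^n\setminus F$. We claim
that every vertex $z$ of $\Pi$ is integral. If $\delta_a(z)>1$ for all
$a\in F$, then $z$ is a vertex of the cube. If $\delta_a(z)=1$ for
some $a\in F$, then Eq.~(\ref{corner}) writes $z$ as a convex
combination of the points $a^1,\ldots,a^n$ of $\Pi$, so $z$ is one of
them. This proves the claim.

Let $w$ be a nonnegative integral weight vector. We must show that
$\nu_w^*\geq\tau_w$, and we may assume $\tau_w>0$. Set $u=w/\tau_w$,
so that $u(B)\geq 1$ for every cover $B$. It suffices to find numbers
$\lambda_b\geq 0$, $b\in\{0,1\}^n$, with $\sum_b\lambda_b=1$ and
$\sum_b\lambda_b\chi_{K_b}\leq u$. Let
$$
D=\{z\in[0,1]^n\,\vert\, z_i\leq u(x_{i,1})\mbox{ and }
1-z_i\leq u(x_{i,0})\mbox{ for all }i\}.
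$$
The inequality $\sum_b\lambda_b\chi_{K_b}\leq u$ amounts to the
conditions
\begin{equation}\label{goal}
\sum_b\lambda_b\,b\in D\quad\mbox{ and }\quad
\lambda_a\leq u(p_a)\ \mbox{ for all }a\in F.
\end{equation}
Each set $\{x_{i,0},x_{i,1}\}$ is a cover, so
$u(x_{i,0})+u(x_{i,1})\geq 1$ and the box $D$ is nonempty. Pick
$z\in D$.

Case (I): $z\in\Pi$. By the claim, $z$ is a convex combination of
points of $\{0,1\}^n\setminus F$. Its coefficients satisfy
(\ref{goal}).

Case (II): $\delta_a(z)<1$ for some $a\in F$. Let
$\bar{a}=(1-a_1,\ldots,1-a_n)$. The set $T_{\bar{a}}$ meets $K_b$ for
every $b\neq a$, so $T_{\bar{a}}\cup\{p_a\}$ is a cover. Therefore
$$
\max_D\delta_a=\sum_{i=1}^n\min\{1,u(x_{i,1-a_i})\}
\geq\min\{1,u(T_{\bar{a}})\}\geq 1-u(p_a).
$$
As $D$ is convex and $\delta_a(z)<1$, there is $z'\in D$ with
$1-u(p_a)\leq\delta_a(z')\leq 1$. Apply Eq.~(\ref{corner}) to $z'$.
The only point of $F$ that occurs is $a$, and its coefficient is
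$1-\delta_a(z')\leq u(p_a)$. Thus (\ref{goal}) holds.
\end{proof}

\noindent {\it Notation.\/} Let $G_1=O_3(F)$, where $F$ consists of
the four points of $\{0,1\}^3$ with an odd number of ones. Write
$x_i$ for $x_{i,0}$ and $y_i$ for $x_{i,1}$, let $U_1$ be the set of
these six vertices, and call the caps $p_1,\ldots,p_4$. The edge ideal
of $\cl(G_1)$ is generated by
$$
\begin{array}{llll}
x_1x_2x_3,&x_1y_2y_3,&y_1x_2y_3,&y_1y_2x_3,\\
y_1x_2x_3p_1,&x_1y_2x_3p_2,&x_1x_2y_3p_3,&y_1y_2y_3p_4.
\end{array}
$$
The four cliques in the first row will be called the {\it even
triangles\/}. They form the clutter $Q_6$.

\begin{theorem}\label{counterexample}
The graph $G_1$ is planar and perfect, and $\cl(G_1)$ is ideal. If $I$
is the edge ideal of $\cl(G_1)$, then
$$
x_1x_2x_3y_1y_2y_3\in I^{(2)}\setminus I^2.
$$
In particular Conjecture~\ref{conj} is false.
\end{theorem}

\begin{proof}
The graph $G_1$ is planar because it is the octahedron with a new
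vertex placed inside each of four faces. It is perfect by
Lemma~\ref{capped-perfect}, and $\cl(G_1)$ is ideal by
Proposition~\ref{capped-ideal}. Let $w=\chi_{U_1}$. The maximal
cliques contained in $U_1$ are the even triangles. No vertex lies in
all four of them and $\{x_1,y_1\}$ is a cover, so $\tau_w=2$. Any two
even triangles meet, so $\nu_w=1$. Now use Eq.~(\ref{dictionary}).
\end{proof}

\begin{remark}
Conjecture~\ref{conj} is obtained in \cite{MOV} for a Meyniel graph by
showing that its clique clutter is an {\it Ehrhart clutter\/}, i.e.,
every integral vector in the cone spanned by the vectors $(\chi_K,1)$
is a sum of such vectors. This property does not extend to perfect
graphs either. In $G_1$ the vector $(\chi_{U_1},2)$ is half the sum of
the four vectors given by the even triangles, and it is not the sum of
two vectors $(\chi_K,1)$.
\end{remark}

\section{Substitutions, whiskers and the K\"onig property}
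\label{operations}

The first operation that we use is a case of the composition of
clutters, for which the preservation of idealness is classical
\cite{bixby}. We give the short proof because we also need the formula
for $\tau_w$.

\begin{lemma}\label{substitution}
Let $G'$ be obtained from $G$ by substituting $G_v$ for each vertex
$v$. Let $w\in\mathbb{N}^{V(G')}$, let $w_v$ be its restriction to
$G_v$, and set $t(v)=\tau_{w_v}(\cl(G_v))$.
\begin{itemize}
\item[(a)] The maximal cliques of $G'$ are the sets
$\bigcup_{v\in K}K_v$, where $K$ is a maximal clique of $G$ and $K_v$
is a maximal clique of $G_v$ for each $v\in K$.
\item[(b)] $\tau_w(\cl(G'))=\tau_t(\cl(G))$.
\item[(c)] If $\cl(G)$ and all the $\cl(G_v)$ are ideal, then so is
$\cl(G')$.
\end{itemize}
\end{lemma}

\begin{proof}
A set of vertices of $G'$ is a clique if and only if its part in each
$G_v$ is a clique and the $v$ for which this part is nonempty form a
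clique of $G$. This gives (a). By (a), a set $B$ is a cover of
$\cl(G')$ if and only if the vertices $v$ such that $B\cap V(G_v)$
covers $\cl(G_v)$ form a cover of $\cl(G)$. This gives (b).

To prove (c) take a fractional $t$-packing $y$ of $\cl(G)$ of value
$\tau_t(\cl(G))$. For each $v$ with $t(v)>0$ take a fractional
$w_v$-packing $y^v$ of $\cl(G_v)$ of value $t(v)$. If $y_K>0$, then
$t(v)>0$ for all $v\in K$, and we give the clique
$\bigcup_{v\in K}K_v$ the coefficient
$$
y_K\prod_{v\in K}\frac{y^v_{K_v}}{t(v)}.
$$
All other maximal cliques get coefficient $0$. The coefficients add up
to $\sum_Ky_K$, which is $\tau_w(\cl(G'))$ by (b). Let $u$ be a vertex
of $G_v$. The total coefficient of the cliques through $u$ is $0$ if
$t(v)=0$, and otherwise it is
$$
\Big(\sum_{K\ni v}y_K\Big)\frac{1}{t(v)}
\Big(\sum_{K_v\ni u}y^v_{K_v}\Big)\leq w(u).
$$
Hence $\nu_w^*(\cl(G'))=\tau_w(\cl(G'))$.
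\end{proof}

To add a {\it whisker\/} at a vertex $p$ of a graph means to add a new
vertex $q$ whose only neighbor is $p$.

\begin{lemma}\label{whisker}
Let $G$ be a perfect graph such that $\cl(G)$ is ideal, and let $G'$
be obtained by adding a whisker $\{p,q\}$ at a non-isolated vertex
$p$. Then $G'$ is perfect and $\cl(G')$ is ideal.
\end{lemma}

\begin{proof}
An optimal coloring of an induced subgraph of $G$ extends to $q$ as in
the proof of Lemma~\ref{capped-perfect}, so $G'$ is perfect. The edges
of $\cl(G')$ are $\{p,q\}$ and the edges of $\cl(G)$. Given
$w\in\mathbb{N}^{V(G')}$, set $m=\min\{w(p),w(q)\}$. Let $w'$ be the
restriction of $w$ to $G$, with $w(p)$ lowered by $m$.

Take a cover $B$ of $\cl(G)$ with $w'(B)=\tau_{w'}(\cl(G))$. If
$p\in B$, then $B$ is a cover of $\cl(G')$. If $p\notin B$, we get one
by adding to $B$ a vertex of $\{p,q\}$ of weight $m$. In both cases
the $w$-weight of the resulting cover is $w'(B)+m$. On the other hand
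any fractional $w'$-packing of $\cl(G)$ becomes a fractional
$w$-packing of $\cl(G')$ when $\{p,q\}$ is given the coefficient $m$.
Thus
$$
\tau_w(\cl(G'))\leq\tau_{w'}(\cl(G))+m=\nu^*_{w'}(\cl(G))+m
\leq\nu_w^*(\cl(G')),
$$
and $\cl(G')$ is ideal.
\end{proof}

\begin{theorem}\label{unbounded}
For each $k\geq 1$ there are connected perfect graphs $G_k$ and $H_k$
with ideal clique clutters such that:
\begin{itemize}
\item[(a)] $\tau_w(\cl(G_k))=2^k$ and $\nu_w(\cl(G_k))=1$ for some
$\{0,1\}$-vector $w$. In particular the edge ideal $I$ of $\cl(G_k)$
satisfies $I^{(2^k)}\not\subset I^2$.
\item[(b)] $\tau(\cl(H_k))-\nu(\cl(H_k))=2^k-1$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We construct $G_k$ together with a set $U_k\subset V(G_k)$ such
that $w=\chi_{U_k}$ has the required properties. For $k=1$ use the
proof of Theorem~\ref{counterexample}. Let $G_{k+1}$ be obtained from
$G_1$ by substituting a copy of $G_k$ for each of the six vertices of
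$U_1$, and let $U_{k+1}$ be the union of the six copies of $U_k$. The
graph $G_{k+1}$ is connected. It is perfect by Theorem~\ref{pgt}(a),
and its clique clutter is ideal by Lemma~\ref{substitution}(c).

For $w=\chi_{U_{k+1}}$, the vector $t$ of Lemma~\ref{substitution} is
$2^k\chi_{U_1}$. Hence $\tau_w(\cl(G_{k+1}))=2^{k+1}$. In particular
$U_{k+1}$ contains a maximal clique. Consider two maximal cliques
$\bigcup_{v\in K}K_v$ and $\bigcup_{v\in K'}K'_v$ contained in
$U_{k+1}$. Then $K$ and $K'$ are even triangles, so they have a common
vertex $v$. Both $K_v$ and $K_v'$ lie in the copy of $U_k$ at $v$, so
they meet by induction. Thus $\nu_w(\cl(G_{k+1}))=1$. The statement
about $I$ follows from Eq.~(\ref{dictionary}).

(b) Let $P=V(G_k)\setminus U_k$ and let $H_k$ be obtained from $G_k$
by adding a whisker at every vertex of $P$. It is connected, and by
Lemma~\ref{whisker} it is perfect with an ideal clique clutter. Each
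maximal clique of $H_k$ either meets $P$ or is a maximal clique of
$G_k$ contained in $U_k$. A family of pairwise disjoint maximal
cliques has at most $|P|$ members of the first kind and, by (a), at
most one of the second kind. The whiskers and one clique of the second
kind attain this bound, so $\nu(\cl(H_k))=|P|+1$.

By (a), the least size of a subset $B$ of $U_k$ that meets all cliques
of the second kind is $2^k$. A cover of $\cl(H_k)$ contains such a
set, and it also contains a vertex of each of the $|P|$ whiskers,
which are disjoint from each other and from $U_k$. Conversely
$B\cup P$ is a cover. Hence $\tau(\cl(H_k))=|P|+2^k$.
\end{proof}

By Proposition~\ref{two}, the vector $w$ in part (a) cannot have all
its entries equal to $1$.

\begin{example}\label{fourteen}
The graph $H_1$ is obtained from $G_1$ by adding whiskers
$\{p_j,q_j\}$ for $j=1,\ldots,4$. It is planar and perfect, and it has
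$14$ vertices and $12$ maximal cliques. Its clique clutter is ideal,
with $\tau=6$ and $\nu=5$.
\end{example}

We can now prove the classification stated in the introduction.

\begin{theorem}\label{main}
Let $\Sigma$ be a set of positive integers. Let $\mathcal{P}(\Sigma)$
be the class of ideal clique clutters of perfect graphs whose maximal
cliques have their sizes in $\Sigma$. The following are equivalent:
\begin{itemize}
\item[(a)] Every clutter in $\mathcal{P}(\Sigma)$ has the max-flow
min-cut property.
\item[(b)] $I(\mathcal{C})^k=I(\mathcal{C})^{(k)}$ for all
$\mathcal{C}\in\mathcal{P}(\Sigma)$ and all $k\geq 1$.
\item[(c)] Every clutter in $\mathcal{P}(\Sigma)$ has the K\"onig
property.
\item[(d)] At most one element of $\Sigma$ is greater than $2$.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (a) and (b) are equivalent by Eq.~(\ref{dictionary}), (a)
implies (c) by definition, and (d) implies (a) by
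Corollary~\ref{one-size}.

(c) $\Rightarrow$ (d): Assume that $r,s\in\Sigma$ and $3\leq r<s$. In
the graph $H_1$ of Example~\ref{fourteen} substitute a complete graph
on $r-2$ vertices for each of $x_1$ and $y_1$, a complete graph on
$s-r$ vertices for each $p_j$, and a complete graph on $r$ vertices
for each $q_j$. The resulting graph $H$ is perfect by
Theorem~\ref{pgt}(a). A clutter with one edge is ideal, so $\cl(H)$ is
ideal by Lemma~\ref{substitution}(c).

By Lemma~\ref{substitution}(a) the maximal cliques of $H$ correspond
one to one to those of $H_1$. The even triangles give cliques of size
$r$, while the capped triangles and the whiskers give cliques of size
$s$. Thus $\cl(H)\in\mathcal{P}(\Sigma)$. Two maximal cliques of $H$
are disjoint if and only if the corresponding cliques of $H_1$ are, so
$\nu(\cl(H))=5$. By Lemma~\ref{substitution}(b) one has
$\tau(\cl(H))=6$. Hence (c) fails.
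\end{proof}

\begin{remark}
The conjecture of Conforti and Cornu\'ejols \cite{cornu-book} asserts
that a clutter has the max-flow min-cut property if all of its minors
have the K\"onig property. Our results do not decide it. For instance,
deleting the four caps from $\cl(G_1)$ leaves the minor $Q_6$, which
does not have the K\"onig property.
\end{remark}

\end{document}
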